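\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Connected Uniform Hypergraphs with the Same Adjacency, Laplacian and Signless Laplacian Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two $k$-uniform hypergraphs are called cospectral if their adjacency tensors have the same characteristic polynomial. For $k\ge3$, no pair of non-isomorphic connected cospectral hypergraphs seems to have been known. We prove that such pairs exist for every $k\ge3$. They can be chosen to have the same adjacency, Laplacian and signless Laplacian spectra and H-spectra, and yet different strong chromatic numbers. We further show that for all large $n$ there are exponentially many non-isomorphic connected hypergraphs on $n$ vertices sharing these six spectra, and that at least $2^{\binom nk-O(n^{k-1})}$ connected hypergraphs on $n$ vertices are not determined by them. We also construct non-isomorphic connected graphs whose $k$-th power hypergraphs have the same adjacency, Laplacian and signless Laplacian spectra for all $k\ge2$ at once. This answers a question of Chen, Sun and Bu.
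\end{abstract}

\section{Introduction}

Eigenvalues of tensors were introduced by Qi ([18]) and Lim ([15]), and were applied to uniform hypergraphs by Cooper and Dutle ([9]). A basic aim of the resulting theory is to find out how much of a hypergraph can be read from its spectra.

Let $G=(V,E)$ be a simple $k$-uniform hypergraph (a $k$-hypergraph) with $n$ vertices, and let $d_v$ be the degree of $v$. Its adjacency tensor $\mathbb A$ and degree tensor $\mathbb D$ act on $x\in\mathbb C^V$ by
$$(\mathbb Ax)_v=\sum_{e\ni v}\ \prod_{u\in e\setminus\{v\}}x_u,\qquad (\mathbb Dx)_v=d_vx_v^{k-1}.$$
The Laplacian and signless Laplacian tensors are $\mathbb L=\mathbb D-\mathbb A$ and $\mathbb Q=\mathbb D+\mathbb A$. To treat these tensors together, we consider the forms
$$F^G_v=(\lambda-\alpha d_v)x_v^{k-1}-\beta(\mathbb Ax)_v\qquad(v\in V).\eqno(1.1)$$

\head{Definition 1.1} ([18]): The characteristic polynomial of $\alpha\mathbb D+\beta\mathbb A$ is the resultant
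$$\Psi_G(\lambda,\alpha,\beta)=\Res(F^G_v:v\in V).$$
It is monic of degree $n(k-1)^{n-1}$ in $\lambda$, and its multiset of roots is the spectrum of $\alpha\mathbb D+\beta\mathbb A$. For real $\alpha,\beta$, the H-spectrum is the set of real $\lambda$ for which the forms (1.1) have a nonzero real common zero.

\head{Definition 1.2}: Two $k$-hypergraphs $G$ and $G'$ are \emph{cospectral} if their adjacency tensors have the same spectrum. They are \emph{completely cospectral} if $\Psi_G=\Psi_{G'}$ and, for all real $\alpha,\beta$, their tensors $\alpha\mathbb D+\beta\mathbb A$ have the same H-spectrum.

\medskip
In particular, completely cospectral hypergraphs have the same spectra and the same H-spectra for each of $\mathbb A$, $\mathbb L$ and $\mathbb Q$.

\head{Definition 1.3}: The $k$-th power $\Gamma^{(k)}$ of a graph $\Gamma$ is obtained by adding $k-2$ new vertices to each edge. Two graphs are \emph{high-ordered cospectral} ([8]) if their $k$-th powers are cospectral for all $k\ge2$.

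\head{Definition 1.4}: A strong colouring of a hypergraph gives distinct colours to the vertices of each edge. The least number of colours needed is the strong chromatic number $\chi_s$.

\medskip
We need the following standard facts. Here $F_1,\dots,F_n$ are forms of positive degrees $d_1,\dots,d_n$ in $x=(x_1,\dots,x_n)$.

\head{Lemma 1.1} ([14], see also [10, Chapter 3]): The resultant $\Res(F_1,\dots,F_n)$ is an irreducible polynomial in the coefficients, homogeneous of degree $\prod_{j\ne i}d_j$ in those of $F_i$. It vanishes exactly when the forms have a nonzero common zero. It equals $1$ for $F_i=x_i^{d_i}$, and it is the determinant for linear forms. Reordering the forms or the variables changes at most its sign. Moreover:

\noindent (1). It is multiplicative in each $F_i$.

\noindent (2). It does not change if $F_i$ is replaced by $F_i+HF_j$, where $j\ne i$ and $H$ is a form of degree $d_i-d_j\ge0$.

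\noindent (3). If $G_1,\dots,G_m$ are forms of degrees $e_1,\dots,e_m$ in $x$ and $y=(y_1,\dots,y_m)$, then
$$\Res(F(x),G(x,y))=\Res(F)^{e_1\cdots e_m}\Res(G(0,y))^{d_1\cdots d_n}.$$

\noindent (4). If $g_1,\dots,g_n$ are forms of degree $e$ in $n$ variables, then
$$\Res(F\circ g)=\Res(F)^{e^{n-1}}\Res(g)^{d_1\cdots d_n}.$$

\head{Lemma 1.2} ([13], see also [3]): Let $c\ge3$ and let $I$ be a nonempty finite set. Join two functions $\varphi,\psi:I\to[c]$ if $\varphi(i)\ne\psi(i)$ for all $i\in I$. Then every proper $c$-colouring of this graph has the form $\varphi\mapsto\kappa(\varphi(i))$ for some $i\in I$ and some permutation $\kappa$ of $[c]$.

\medskip
In [20], Shao, Shan and Wu proved that a connected $k$-hypergraph is odd-bipartite if and only if $\mathbb L$ and $\mathbb Q$ have the same H-spectrum, and offered this as an instance of hypergraph structure being determined by spectra. They asked whether equality of the two spectra is enough. This fails when $4\mid k$ (see [11, 17]). Behind all characterizations of this kind lies a more basic question.

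\head{Question 1}: Let $k\ge3$. Is every connected $k$-hypergraph determined by its spectrum? If not, is it determined by the spectra and H-spectra of $\mathbb A$, $\mathbb L$ and $\mathbb Q$ together?

\medskip
For graphs, cospectral pairs come from orthogonal similarity. For $k\ge3$, an orthogonal change of variables preserves the E-characteristic polynomial, which is a different invariant, but in general it does not preserve the spectrum. Accordingly, the switching methods for tensors of Bu, Zhou and Wei ([5]), Abiad and Khramova ([2]), and Abiad, Cooper and Okur ([1]) produce E-cospectral hypergraphs. Supertrees with equal spectral radii were constructed in [22]. We know of no earlier pair of non-isomorphic connected cospectral $k$-hypergraphs for any $k\ge3$.

Chen, Sun and Bu ([8]) proposed the spectra of power hypergraphs as a test for graph isomorphism. This test and its Laplacian versions separate many cospectral graphs ([8, 12, 16]). In [8, Section 5] they report finding no pair on which it fails, and raise the following question.

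\head{Question 2}: Do non-isomorphic high-ordered cospectral graphs exist?

\medskip
In Section 2 we prove an elimination formula, and we give a pair of non-isomorphic connected cospectral $3$-hypergraphs with $11$ vertices.

In Section 3 we answer both parts of Question 1 in the negative for every $k\ge3$. Theorem 3.2 gives two rooted hypergraphs with different strong chromatic numbers, either of which can replace the other inside any hypergraph without changing any of the spectra or H-spectra. Theorem 3.3 deduces that there are completely cospectral families of exponential size, and that at least $2^{\binom nk-O(n^{k-1})}$ connected hypergraphs on $n$ vertices have a non-isomorphic completely cospectral mate.

In Section 4 we answer Question 2 in the affirmative. The graphs in Theorem 4.1 also have the same Laplacian and signless Laplacian spectra in every order $k$.

The method is as follows. We attach $r$ different pieces to a hypergraph whose symmetries permute the $r$ places of attachment only by even permutations. Eliminating the pieces splits the characteristic polynomial into factors, and in each factor every piece acts in one of fewer than $r$ possible ways. So in each factor two pieces act alike, and the factor cannot tell an even placement from an odd one.

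Replacing one rooted piece by another is Schwenk's idea for trees ([19]). Reflecting a piece which has only rotational symmetry is the idea of Tutte's rotors ([21]). Poisson's product formula for resultants was used to remove pendant parts of hypergraphs in [4, 6]. The adjacency case of Lemma 4.1 is a form of the results of Chen, van Dam and Bu ([7]).

\section{Elimination of vertices and a small pair of cospectral hypergraphs}

The following variant of Poisson's formula removes variables whose equations depend on the other variables only through one linear form.

\head{Lemma 2.1}: Let $w$ be a nonzero linear form in $x=(x_1,\dots,x_n)$, where $n\ge2$. Let $G_1,\dots,G_m$ be forms of degree $d$ in $t$ and $y=(y_1,\dots,y_m)$, with $\Delta=\Res(G(0,y))\ne0$. Then for any forms $F_1,\dots,F_n$ in $(x,y)$ of degrees $d_1,\dots,d_n$ we have
$$\Res\big(F(x,y),G(w,y)\big)=\Delta^{d_1\cdots d_n}\prod_{\eta}\Res\big(F(x,w\eta)\big),$$
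where $\eta$ runs over the $d^m$ solutions of $G(1,\eta)=0$, counted with multiplicity.

\head{Proof.} After a linear change of $x$ with determinant $1$, we may assume $w=x_1$. The solutions $\eta$ depend continuously on $G$ as long as $\Delta\ne0$, so we may assume that they are distinct. Regard both sides as polynomials in the coefficients of $F$, and put $R_\eta=\Res(F(x,x_1\eta))$.

The map $F\mapsto F(x,x_1\eta)$ is linear and surjective, so $R_\eta$ is irreducible. The forms $G(x_1,y)$ vanish on the subspace $y=x_1\eta$. Hence the left side vanishes whenever $R_\eta$ does, and so it is divisible by $R_\eta$.

If $\eta_j\ne\eta'_j$, take $F_1=(y_j-\eta_jx_1)^{d_1}$ and $F_i=x_i^{d_i}$ for $i\ge2$. Then $R_\eta=0$ and $R_{\eta'}\ne0$. Thus the $R_\eta$ are pairwise non-proportional, and their product divides the left side. This product has the same degree in each $F_i$ as the left side, so the quotient does not depend on $F$. Taking $F_i=x_i^{d_i}$ for all $i$ and using Lemma 1.1(3), we see that the quotient is $\Delta^{d_1\cdots d_n}$.\qed

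\medskip
We write $\Sym(r)$ and $\Alt(r)$ for the symmetric and alternating groups on $[r]$. The next observation drives both general constructions.

\head{Lemma 2.2}: Let $\Omega$ be a set with $|\Omega|<r$. If a function on $\Omega^r$ is invariant under all even permutations of its arguments, then it is invariant under all permutations of its arguments.

\head{Proof.} Every element of $\Omega^r$ has two equal entries, so it is fixed by a transposition. Hence its orbits under $\Alt(r)$ and $\Sym(r)$ coincide.\qed

\medskip
The general constructions are large, so we first give a small example for the adjacency spectrum. To \emph{duplicate} a vertex $v$ is to add a new vertex $v'$, together with the edge $(e\setminus\{v\})\cup\{v'\}$ for each edge $e\ni v$. We write $G-v$ for $G$ with $v$ and its edges removed.

\head{Theorem 2.1}: Let $G$ be the $3$-hypergraph on $\{a,b,c,d,1,2,3,4,5\}$ with the edges
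$$ac1,\quad ad1,\quad bd1,\quad ad2,\quad ac3,\quad bc3,\quad bc4,\quad bd4,\quad ac5.$$
Obtain $G_1$ by duplicating $a$ and $b$, and $G_2$ by duplicating $c$ and $d$. Then $G_1$ and $G_2$ are connected, cospectral and not isomorphic.

\head{Proof.} Both are clearly connected. Each has one vertex of degree $10$, namely $c$ in $G_1$ and $a$ in $G_2$. In each, the vertices of degree $2$ are $2$ and $5$. Both of these are adjacent to $a$ in $G_2$, while only $5$ is adjacent to $c$ in $G_1$. So $G_1\not\cong G_2$.

For a $3$-hypergraph $H$ and vertex weights $p$, put $F_v=p_vx_v^2-(\mathbb Ax)_v$ and $\Phi_H(p)=\Res(F_v:v\in V(H))$. Let $H'$ be obtained by duplicating $v$, and let $p_{v'}=p_v$. Put $X=x_v+x_{v'}$ and $Y=x_{v'}-x_v$. In the system of $H'$, replace $F_{v'}$ by $F_{v'}-F_v=p_vXY$ and apply Lemma 1.1(1).

The forms other than $F_v,F_{v'}$ depend on $x_v,x_{v'}$ only through $X$. On $Y=0$ we obtain the system of $H$ with $p_v$ replaced by $p_v/4$; call these weights $p'$. On $X=0$ we obtain the system of $H-v$, together with one form which contains $Y$ only in the term $p_vY^2/4$. By Lemma 1.1(3),
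$$\Phi_{H'}(p)=C\,p_v^{\,s}\,\Phi_H(p')\,\Phi_{H-v}(p)^2,\eqno(2.1)$$
where $s$ and $|C|\ne0$ depend only on $|V(H)|$.

Write $\Phi_H[S]$ for the value of $\Phi_H$ with weight $\lambda/4$ on $S$ and weight $\lambda$ elsewhere. Using (2.1) twice, the characteristic polynomial of $G_1$ is a constant times a power of $\lambda$ times
$$\Phi_G[a,b]\ \Phi_{G-b}[a]^2\ \Phi_{G-a}[b]^2\ \Phi_{G-a-b}[\emptyset]^4.$$
The same holds for $G_2$, with $c,d$ in place of $a,b$ and with the same power of $\lambda$. We compare the four factors.

Every edge of $G$ contains exactly one of $a,b$ and exactly one of $c,d$. So $G-a-b$ and $G-c-d$ are both edgeless, and the last factors agree. The second and third factors agree, because of the isomorphisms
\begin{align*}
G-b\to G-d:&\quad (a,c,d,1,2,3,4,5)\mapsto(c,a,b,3,4,1,2,5),\\
G-a\to G-c:&\quad (b,c,d,1,2,3,4,5)\mapsto(d,a,b,4,3,2,1,5).
\end{align*}
Finally let $t=4^{1/3}$. Multiply the variables and forms indexed by $a,b$ by $t$, and those indexed by $c,d$ by $t^{-1}$. This does not change the resultant, and it turns the system of $\Phi_G[a,b]$ into that of $\Phi_G[c,d]$. So the two monic characteristic polynomials are equal.\qed

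\section{Connected hypergraphs with the same spectra and H-spectra}

\noindent{\bf Definition 3.1}: Let $T$ be a finite set. A \emph{$(T,r)$-frame} is a uniform hypergraph $B$ whose vertex set contains $[r]\times T$, such that for each $\delta\in\Alt(r)$ the map $(j,u)\mapsto(\delta(j),u)$ extends to an automorphism of $B$. The copy $\{j\}\times T$ of $T$ is called the $j$-th \emph{slot}.

\medskip
Throughout this section $k\ge3$ is fixed. Choose $m$ so large that $N=2^m$ satisfies
$$(N+1)^{2(m+1)^k}<2^N.\eqno(3.1)$$
Put $\Sigma=\{0,1\}^m$, $r=2^N$ and $c=(k-1)N$. Let $S_1,\dots,S_r$ be all the subsets of $\Sigma$. Let $T$ be the disjoint union of $2m$ blocks $T_h^0,T_h^1$ $(h\in[m])$, each of size $c$. For $\sigma\in\Sigma$ put
$$T_\sigma=\bigcup_{h=1}^mT_h^{\sigma_h},\qquad \ell_\sigma=\sum_{u\in T_\sigma}x_u.$$

\head{Definition 3.2}: To attach a \emph{$\sigma$-branch} to a copy of $T$ is to add a set $Y$ of $k-1$ new vertices and the $mc$ edges $Y\cup\{u\}$, $u\in T_\sigma$. Let $B$ be a $k$-uniform $(T,r)$-frame and $\pi\in\Sym(r)$. The hypergraph $B_\pi$ is obtained from $B$ by attaching a $\sigma$-branch to the slot $\pi(i)$, for every $i\in[r]$ and every $\sigma\in S_i$.

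\head{Theorem 3.1}: For every $k$-uniform $(T,r)$-frame $B$, the hypergraphs $B_\pi$, $\pi\in\Sym(r)$, are completely cospectral.

\head{Proof.} Fix $\lambda,\alpha,\beta$ with $p=\lambda-\alpha mc\ne0$, and put $\theta=\beta^k/p^{k-1}$.

\head{Step 1: a small set of forms.} For $S'\subseteq S\subseteq\Sigma$, define the following form in the variables $x_u$, $u\in T$:
$$W_{S,S'}=\alpha\sum_{\sigma\in S}\sum_{u\in T_\sigma}x_u^k+\theta\sum_{\sigma\in S'}\ell_\sigma^k.$$
Let $\Omega$ be the set of all these forms. We claim that $|\Omega|<r$.

The form $\ell_\sigma$ is an affine function of $\sigma$, and $\sigma_h^2=\sigma_h$. Hence
$$\ell_\sigma^k=\sum_{I\subseteq[m],\ |I|\le k}P_I(x)\prod_{h\in I}\sigma_h,$$
where the forms $P_I$ do not depend on $\sigma$. So $\sum_{\sigma\in S'}\ell_\sigma^k$ is determined by the numbers $\sum_{\sigma\in S'}\prod_{h\in I}\sigma_h$. These are at most $(m+1)^k$ integers between $0$ and $N$. The same bound applies to the first sum in $W_{S,S'}$, since $\sum_{u\in T_\sigma}x_u^k$ is affine in $\sigma$. The claim now follows from (3.1).

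For $W=(W_1,\dots,W_r)\in\Omega^r$, write $W_j$ in the variables of the $j$-th slot, and consider the system
$$F_v^B-\frac1k\,\frac{\partial}{\partial x_v}(W_1+\dots+W_r)\qquad(v\in V(B)).\eqno(3.2)$$
Let $f(W)$ be the absolute value of its resultant. Let $g(W)=1$ if it has a nonzero real common zero, and $g(W)=0$ otherwise. Since $B$ is a frame, an even permutation of $W_1,\dots,W_r$ only permutes the variables and the forms in (3.2). By Lemma 2.2, $f$ and $g$ are symmetric functions on $\Omega^r$.

\head{Step 2: one branch.} Let $y_1,\dots,y_{k-1}$ be the variables of a $\sigma$-branch. Its vertices have degree $mc$, so their equations are
$$p\,y_j^{k-1}=\beta\ell_\sigma\prod_{i\ne j}y_i\qquad(j\in[k-1]).\eqno(3.3)$$
The branch subtracts $\alpha x_u^{k-1}+\beta y_1\cdots y_{k-1}$ from the form of each $u\in T_\sigma$ in its slot, and it affects no other form.

Multiply the $j$-th equation in (3.3) by $y_j$ and take the product over $j$. This shows that $y_1\cdots y_{k-1}$ is either $0$ or $(\beta\ell_\sigma/p)^{k-1}$. Therefore
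$$\beta y_1\cdots y_{k-1}\in\{0,\ \theta\ell_\sigma^{k-1}\}.\eqno(3.4)$$
These two values are attained by the solutions $y=0$ and $y_1=\dots=y_{k-1}=\beta\ell_\sigma/p$. Note that $\theta\ell_\sigma^{k-1}=\frac1k\,\partial(\theta\ell_\sigma^k)/\partial x_u$ for $u\in T_\sigma$.

Call a sequence $S'=(S_1',\dots,S_r')$ with $S_i'\subseteq S_i$ a \emph{state}. It records the branches for which the second value in (3.4) is chosen. Let $W(S',\pi)\in\Omega^r$ have the entry $W_{S_i,S_i'}$ in position $\pi(i)$. Substituting the chosen values into the forms $F_v^{B_\pi}$, $v\in V(B)$, gives exactly the system (3.2) for $W(S',\pi)$.

\head{Step 3: the characteristic polynomials.} Apply Lemma 2.1 with $w=\ell_\sigma$ to each branch in turn. Here $\Delta$ is a power of $p$, and the solutions $\eta$ are the same for all branches. Suppose that $N_0$ of them have $\beta\eta_1\cdots\eta_{k-1}=0$. By (3.4), the remaining $N_1$ have $\beta\eta_1\cdots\eta_{k-1}=\theta$. We obtain
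$$|\Psi_{B_\pi}(\lambda,\alpha,\beta)|=|p|^s\prod_{S'}f\big(W(S',\pi)\big)^{\mu(S')},\qquad \mu(S')=\prod_{i=1}^rN_1^{|S_i'|}N_0^{|S_i\setminus S_i'|},$$
where $s$ depends only on $k$, $|V(B)|$ and the number of branches. Since $f$ is symmetric, the right side does not depend on $\pi$.

Two monic polynomials in $\lambda$ whose absolute values agree outside a finite set are equal. So $\Psi_{B_\pi}$ does not depend on $\pi$.

\head{Step 4: the H-spectra.} Let $\lambda,\alpha,\beta$ be real, still with $p\ne0$. A real eigenvector of $B_\pi$ for $\lambda$ cannot vanish on all of $V(B)$, since (3.3) would then force it to vanish on every branch. By (3.4), its restriction to $V(B)$ is a zero of (3.2) for $W(S',\pi)$, for some state $S'$. Conversely, a nonzero real zero of such a system extends to a real eigenvector of $B_\pi$, by the two explicit solutions in Step 2.

Thus $\lambda$ is an H-eigenvalue if and only if $g(W(S',\pi))=1$ for some $S'$. Since $g$ is symmetric, this condition does not depend on $\pi$.

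The remaining value $\lambda=\alpha mc$ is an H-eigenvalue of every $B_\pi$. Indeed, as $k\ge3$, the unit vector at any branch vertex is an eigenvector.\qed

\medskip
Next we choose a frame for which strong colourings detect the parity of $\pi$. If $X$ and $R$ are rooted hypergraphs, then $X\cdot R$ denotes their disjoint union with the two roots identified. An edge is a \emph{cut edge} if, after its deletion, its $k$ vertices lie in $k$ different components.

\head{Theorem 3.2}: For every $k\ge3$ there exist connected rooted $k$-hypergraphs $R_0$ and $R_1$, without cut edges, such that:

\noindent (1). $X\cdot R_0$ and $X\cdot R_1$ are completely cospectral for every rooted $k$-hypergraph $X$. In particular, so are $R_0$ and $R_1$.

\noindent (2). $\chi_s(R_0)<\chi_s(R_1)$. In particular, $R_0\not\cong R_1$.

\head{Proof.} Partition the colour set $[c]$ into sets $C_\sigma$ $(\sigma\in\Sigma)$ of size $k-1$. For each $i\in[r]$ choose a map $a_i:T\to[c]$ such that, for every block $T_h^\varepsilon$,
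$$a_i(T_h^\varepsilon)=[c]\setminus\bigcup\{C_\sigma:\sigma\in S_i,\ \sigma_h=\varepsilon\}.$$
This is possible because the right side is nonempty and $|T_h^\varepsilon|=c$.

A colour of $C_\tau$ is missing from $a_i(T_\sigma)$ exactly when $\tau\in S_i$ and $\tau_h=\sigma_h$ for all $h$. So $a_i$ misses exactly $k-1$ colours on $T_\sigma$ if $\sigma\in S_i$, and it misses none otherwise. The vertices of a $\sigma$-branch need $k-1$ colours not used on $T_\sigma$. Therefore
$$\text{$a_i$ extends to a strong $c$-colouring of a $\sigma$-branch}\iff\sigma\in S_i.\eqno(3.5)$$

Let $K_0$ be the graph of Lemma 1.2 with $I=\Alt(r)$. For $(j,u)\in[r]\times T$ define $\varphi_{j,u}\in V(K_0)$ by
$$\varphi_{j,u}(\gamma)=a_{\gamma^{-1}(j)}(u)\qquad(\gamma\in\Alt(r)).$$
Obtain a graph $K$ from $K_0$ by adding each $(j,u)$ as a new vertex, joined to the neighbours of $\varphi_{j,u}$ in $K_0$. Any two vertices of $K_0$ have a common neighbour in $K_0$. Hence $K$ is connected and each of its edges lies in a triangle.

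The group $\Alt(r)$ acts on $K_0$ by $(\delta\varphi)(\gamma)=\varphi(\delta^{-1}\gamma)$, and we have $\delta\varphi_{j,u}=\varphi_{\delta(j),u}$. So $B=K^{(k)}$ is a $(T,r)$-frame. Take a constant function as the root; it is fixed by this action. Put $R_0=B_{\rm id}$ and $R_1=B_\tau$, where $\tau$ is a transposition. They are connected. They have no cut edges, since the edges of $K$ lie in triangles and the $k-1\ge2$ vertices of a branch lie together in several edges.

(1). Since the root is fixed, $X\cdot B$ is again a frame. Apply Theorem 3.1 to it.

(2). Consider a proper $c$-colouring of $K$. By Lemma 1.2, after renaming the colours it is $\varphi\mapsto\varphi(\gamma)$ on $K_0$, for some $\gamma\in\Alt(r)$. The neighbours of $(j,u)$ then show every colour except $\varphi_{j,u}(\gamma)$. So the $j$-th slot is coloured by $a_{\gamma^{-1}(j)}$. Conversely, each $\gamma\in\Alt(r)$ gives such a colouring of $K$, and it extends to a strong colouring of $B$ because $c\ge k$.

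By (3.5), the colouring belonging to $\gamma$ extends to $B_\pi$ if and only if
$$S_i\subseteq S_{\gamma^{-1}\pi(i)}\qquad\text{for all }i\in[r].$$
Summing the sizes over $i$, we see that all these inclusions must be equalities. So the condition means that $\pi=\gamma$. Hence $B_\pi$ has a strong $c$-colouring if and only if $\pi$ is even, and $\chi_s(R_0)\le c<\chi_s(R_1)$.\qed

\medskip
Theorem 3.2 gives the following counts. The constants depend only on $k$.

\head{Theorem 3.3}: Let $k\ge3$. There is $\epsilon>0$ such that, for all sufficiently large $n$:

\noindent (1). There are at least $2^{\epsilon n}$ pairwise non-isomorphic, completely cospectral, connected $k$-hypergraphs on $n$ vertices.

\noindent (2). Up to isomorphism, at least $2^{\binom nk-O(n^{k-1})}$ connected $k$-hypergraphs on $n$ vertices are completely cospectral with a non-isomorphic connected $k$-hypergraph.

\head{Proof.} Let $h=|V(R_0)|=|V(R_1)|$.

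(1). Write $n=h'+t(h+k-2)$ with $h<h'\le2h+k-2$. Take the $k$-th power of a path $v_0v_1\cdots v_t$. Identify $v_0$ with a vertex of a complete $k$-hypergraph on $h'$ vertices. For each $i\in[t]$, identify $v_i$ with the root of a copy of $R_0$ or of $R_1$. By Theorem 3.2(1), applied to one copy at a time, the $2^t$ resulting hypergraphs are completely cospectral.

Their cut edges are exactly the edges of the path. Deleting these leaves the complete hypergraph, the $t$ copies, and isolated vertices. An isomorphism between two of the $2^t$ hypergraphs must preserve the complete part, which is the largest. Following the path, it then maps the $i$-th copy onto the $i$-th copy for each $i$. So they are pairwise non-isomorphic.

(2). Let $X$ be a connected $k$-hypergraph on $n'=n-h-k+2$ vertices. For $i=0,1$, obtain $G_i$ by joining a fixed vertex of $X$ to the root of $R_i$ by one edge containing $k-2$ new vertices. By Theorem 3.2(1), $G_0$ and $G_1$ are completely cospectral.

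Count the pairs $(e,H)$, where $e$ is a cut edge of $G_i$ and $H\cong R_0$ is a component left by deleting $e$. If $e\in E(X)$, then the component containing $R_i$ has more than $h$ vertices, and the other components do not depend on $i$. The joining edge contributes one more pair for $G_0$ than for $G_1$. There are no other cut edges, so $G_0\not\cong G_1$.

There are at least $2^{\binom{n'}k-n'}$ labelled choices of $X$, namely those containing a fixed connected spanning hypergraph with at most $n'$ edges. They give distinct labelled hypergraphs $G_0$. Dividing by $n!$ gives the bound, because $\binom nk-\binom{n'}k$ and $\log n!$ are both $O(n^{k-1})$.\qed

\section{The adjacency, Laplacian and signless Laplacian spectra of power hypergraphs}

The hypergraphs of Section 3 depend on $k$, and their edges may share $k-1$ vertices. In this section we find graphs which work for all $k$ at once. We first express the characteristic polynomial of a power hypergraph through ordinary determinants.

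Fix $k\ge3$ and $\lambda,\alpha,\beta$ with $\lambda\ne\alpha$, and choose $b$ with $b^2=\beta^k/(\lambda-\alpha)^{k-2}$. For a graph $\Gamma=(V,E)$ and $\varepsilon\in\{0,1,-1\}^E$, let $M^\Gamma_\varepsilon$ be the symmetric matrix with diagonal entries $\lambda-\alpha d_v$, with the entry $-b\varepsilon_{uv}$ for each edge $uv$, and with zeros elsewhere. We write $M[U]$ for the principal submatrix of $M$ on $U$. The empty determinant is $1$.

\head{Lemma 4.1}: There are nonnegative integers $\mu_0,\mu_1,\mu_{-1}$, independent of $\Gamma$, such that
$$|\Psi_{\Gamma^{(k)}}(\lambda,\alpha,\beta)|^{q}=|\lambda-\alpha|^s\prod_{\varepsilon}\prod_{U\subseteq V}\big|\det M^\Gamma_\varepsilon[U]\big|^{\nu_\Gamma(\varepsilon,U)},\eqno(4.1)$$
where $q>0$ and $s$ depend only on $k$, $|V|$ and $|E|$, and
$$\nu_\Gamma(\varepsilon,U)=k^{|U|}(k-2)^{|V\setminus U|}\prod_{e\in E}\mu_{\varepsilon_e}.$$

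\head{Proof.} Each step below changes the resultant only by a sign, by a power of $\lambda-\alpha$, or by raising it to a positive power. All these exponents depend only on $k$, $|V|$ and $|E|$.

For each edge $e=uv$, add a variable $w_e$ and the form $w_e^2-x_ux_v$. By Lemma 1.1(3), this raises the resultant to the power $2^{|E|}$. Let $y_1,\dots,y_{k-2}$ be the variables of the new vertices of $e$. By Lemma 1.1(2), their forms may be replaced by
$$(\lambda-\alpha)y_j^{k-1}-\beta w_e^2\prod_{i\ne j}y_i\qquad(j\in[k-2]).$$
We eliminate these variables by Lemma 2.1 with $w=w_e$. Each solution $\eta$ satisfies $(\lambda-\alpha)\eta_j^k=\beta\eta_1\cdots\eta_{k-2}$ for all $j$. Taking the product over $j$ gives
$$\beta\eta_1\cdots\eta_{k-2}=b\,\varepsilon(\eta)\qquad\text{for some }\varepsilon(\eta)\in\{0,1,-1\}.$$
We thus obtain a product, over all choices of one solution $\eta^e$ for each edge, of the resultants of the systems
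$$(\lambda-\alpha d_u)x_u^{k-1}-b\sum_{e=uv}\varepsilon(\eta^e)\,x_vw_e^{k-2}\quad(u\in V),\qquad w_e^2-x_ux_v\quad(e=uv\in E).$$

Now substitute $x_u=z_u^2$ and $w_e=\omega_e^2$, using Lemma 1.1(4). The form of $e$ becomes $(\omega_e^2-z_uz_v)(\omega_e^2+z_uz_v)$. By Lemma 1.1(1), the resultant splits further, over all choices of one factor $\omega_e^2-\delta_ez_uz_v$ for each edge, where $\delta_e=\pm1$.

By Lemma 1.1(2) we may replace $\omega_e^2$ by $\delta_ez_uz_v$ in the forms of the vertices. By Lemma 1.1(3) we may then discard the variables $\omega_e$ and the forms of the edges. With $\varepsilon_e=\varepsilon(\eta^e)\delta_e^{k-2}$ and $z^{[k]}=(z_u^k)_{u\in V}$, the remaining forms are
$$z_u^{k-2}\,\big(M^\Gamma_\varepsilon z^{[k]}\big)_u\qquad(u\in V).\eqno(4.2)$$
Let $\mu_i$ be the number of pairs $(\eta,\delta)$ with $\varepsilon(\eta)\delta^{k-2}=i$, counted with multiplicity. Then a given $\varepsilon$ occurs $\prod_e\mu_{\varepsilon_e}$ times.

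Finally apply Lemma 1.1(1) to (4.2), and let $U$ be the set of vertices at which the second factor is chosen. By Lemma 1.1(3) and (4), the resultant of (4.2) is
$$\pm\prod_{\emptyset\ne U\subseteq V}\big(\det M^\Gamma_\varepsilon[U]\big)^{k^{|U|-1}(k-2)^{|V\setminus U|}}.$$
Raising to the power $k$ gives (4.1).\qed

\medskip
We now choose the parameters afresh, independently of $k$. Take $m\ge2$ so large that $N=2^m$ satisfies
$$(2N+1)^{4m^2+2m}<2^N.\eqno(4.3)$$
As before, let $r=2^N$ and let $S_1,\dots,S_r$ be the subsets of $\{0,1\}^m$. This time put $T=[m]\times\{0,1\}$ and $T_\sigma=\{(h,\sigma_h):h\in[m]\}$.

Let $B$ be a graph which is a $(T,r)$-frame, and let $\pi\in\Sym(r)$. For every $i\in[r]$ and every $\sigma\in S_i$, add a new vertex, called a \emph{centre}, joined to the $m$ vertices of $T_\sigma$ in the slot $\pi(i)$. Denote the resulting graph by $B_\pi$.

\head{Lemma 4.2}: For every $k\ge2$, the polynomial $\Psi_{B_\pi^{(k)}}$ does not depend on $\pi$.

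\head{Proof.} First let $k\ge3$. Fix $\lambda,\alpha,\beta$ with $\lambda\ne\alpha$ and $p=\lambda-\alpha m\ne0$, and apply (4.1) to $\Gamma=B_\pi$.

A pair $(\varepsilon,U)$ consists of its restriction $(\varepsilon',U')$ to $B$ and a \emph{state}. The state says which centres lie in $U$, and it gives the values of $\varepsilon$ on the edges at the centres. We label centres by the pairs $(i,\sigma)$, and their edges by elements of $T_\sigma$, so that the set of states does not depend on $\pi$. For a centre $w$, let $\varepsilon_w\in\{0,1,-1\}^T$ be the column vector of the values on its edges, with zeros outside $T_\sigma$.

Let $D_i$ be the diagonal $T\times T$ matrix whose entry at $u$ is $|\{\sigma\in S_i:u\in T_\sigma\}|$. For a given state put
$$Z_i=\alpha D_i+\frac{b^2}{p}\sum_w\varepsilon_w\varepsilon_w^{\mathsf T},$$
where $w$ runs over the centres $(i,\sigma)$ which lie in $U$. The $2m$ diagonal entries of $D_i$ and the $4m^2$ entries of the sum are integers in $[-N,N]$. By (4.3), the matrices $Z_i$, for all $i$ and all states, lie in a set $\Omega$ with $|\Omega|<r$.

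For $Z\in\Omega^r$, let $\widehat Z$ be the $V(B)\times V(B)$ matrix having the $j$-th entry of $Z$ as its block on the $j$-th slot, and zeros elsewhere. Let $Z^\pi\in\Omega^r$ have $Z_i$ in position $\pi(i)$. The centres are pairwise non-adjacent, and each has the diagonal entry $p$. Taking a Schur complement therefore gives
$$\det M^{B_\pi}_\varepsilon[U]=p^{|U\setminus U'|}\det\big(M^B_{\varepsilon'}-\widehat{Z^\pi}\big)[U'].\eqno(4.4)$$
Define
$$f(Z)=\prod_{\varepsilon'}\prod_{U'\subseteq V(B)}\Big|\det\big(M^B_{\varepsilon'}-\widehat Z\big)[U']\Big|^{\nu_B(\varepsilon',U')}.$$
An automorphism of $B$ permutes the pairs $(\varepsilon',U')$ and preserves $\nu_B$. Since $B$ is a frame, $f$ is invariant under even permutations of its arguments. By Lemma 2.2, it is symmetric.

The exponent $\nu_{B_\pi}(\varepsilon,U)$ is $\nu_B(\varepsilon',U')$ times a number depending only on the state. So by (4.4), the right side of (4.1) is a product of powers of $|\lambda-\alpha|$, of $|p|$, and of the values $f(Z^\pi)$ for the various states. None of the exponents depends on $\pi$. Hence $|\Psi_{B_\pi^{(k)}}|$ does not depend on $\pi$. As $\Psi_{B_\pi^{(k)}}$ is monic in $\lambda$, the lemma follows for $k\ge3$.

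For $k=2$ we have $\Psi_{B_\pi}=\det M_\varepsilon^{B_\pi}$ with $b=\beta$ and $\varepsilon\equiv1$. The same argument applies with this single $\varepsilon$ and with $U=V(B_\pi)$.\qed

\medskip
It remains to choose a frame for which the even and odd placements are not isomorphic.

\head{Theorem 4.1}: There is a constant $C$ such that, for every $t\ge2$, there exist $2^{t-1}$ connected graphs on $Ct$ vertices with the following properties:

\noindent (1). For every $k\ge2$, their $k$-th powers are pairwise non-isomorphic.

\noindent (2). For every $k\ge2$, their $k$-th powers have the same polynomial $\Psi$, and hence the same adjacency, Laplacian and signless Laplacian spectra.

\noindent In particular, non-isomorphic connected high-ordered cospectral graphs exist.

\head{Proof.} Start with the vertices of $[r]\times T$. For each $j\in[r]$, add a vertex $h_j$ joined to all vertices of the $j$-th slot. Add a root $o$. For each $\gamma\in\Alt(r)$, add a path $o,v_{\gamma,1},\dots,v_{\gamma,r}$, and join $v_{\gamma,i}$ to $h_{\gamma(i)}$ for every $i$.

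The group $\Alt(r)$ acts on this connected graph by
$$o\mapsto o,\qquad(j,u)\mapsto(\delta(j),u),\qquad h_j\mapsto h_{\delta(j)},\qquad v_{\gamma,i}\mapsto v_{\delta\gamma,i}.$$
Number the orbits $1,2,\dots$, and attach $l$ leaves to each vertex of the $l$-th orbit. The result is a frame $B$. In any $B_\pi$, the orbit of an original vertex can be read from its number of adjacent leaves. The centres are the vertices of degree at least $2$ with no adjacent leaf.

Let $\tau$ be a transposition, and suppose that there is an isomorphism $B_{\rm id}\to B_\tau$. It preserves the set of centres and each of the orbits. So it maps $h_j$ to $h_{\delta(j)}$ for some $\delta\in\Sym(r)$, and then it maps $(j,u)$ to $(\delta(j),u)$. The neighbourhoods of the centres at a slot determine the set $S_i$ placed there, so $\delta=\tau$.

On the other hand, the isomorphism maps the path $v_{{\rm id},1},\dots,v_{{\rm id},r}$ to a path $v_{\gamma,1},\dots,v_{\gamma,r}$ with $\gamma\in\Alt(r)$. The edges from these paths to the vertices $h_j$ give $\delta=\gamma$. This is a contradiction, so $B_{\rm id}\not\cong B_\tau$.

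Now let $C=|V(B_{\rm id})|$. Take $t$ disjoint graphs, each a copy of $B_{\rm id}$ or of $B_\tau$, and join their roots in order by a path. Attaching any graph to $B$ at $o$ gives a frame. So Lemma 4.2, applied to one copy at a time, shows that all $2^t$ resulting graphs satisfy (2).

An isomorphism between two of them preserves the set of roots, again by counting adjacent leaves. So it fixes or reverses the path, and it maps copies onto copies. Hence there are at least $2^{t-1}$ isomorphism classes. Finally, a graph is recovered up to isomorphism from its $k$-th power by deleting $k-2$ vertices of degree one from each edge. This proves (1).\qed

\section{Final Remarks}

Any two edges of a hypergraph in Theorem 4.1 share at most one vertex. For even $k\ge4$ these hypergraphs are odd-bipartite, as we see by choosing one new vertex from each edge. So the three spectra together fail to determine a connected hypergraph even within the linear odd-bipartite ones. Our graphs contain cycles, and we do not settle the conjecture in [8] that high-ordered cospectral trees are isomorphic.

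Apart from Theorem 2.1, the examples are very large, and we have not tried to reduce their size. It would be of interest to find the least order of a cospectral pair for each $k$, and to decide whether a cospectral family can have more than exponentially many members. The bound in Theorem 3.3(2) is a vanishing proportion of all hypergraphs, so it says nothing about a typical one.

Theorem 3.2 shows that the spectra do not determine the strong chromatic number. We do not know whether they determine the usual (weak) chromatic number. Nor do we know whether, for $4\mid k$, the three spectra without the H-spectra determine whether a connected $k$-hypergraph is odd-bipartite. By the characterization in [20], completely cospectral pairs cannot serve as counterexamples to this.

\bigskip
\noindent{\bf References}
{\small
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\setlength{\itemsep}{0pt}
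\item A. Abiad, J. Cooper, U. Okur, A general switching method for constructing E-cospectral hypergraphs, arXiv:2604.06016.
\item A. Abiad, A. P. Khramova, Constructing cospectral hypergraphs, Linear Multilinear Algebra 73 (2025) 729--740.
\item N. Alon, I. Dinur, E. Friedgut, B. Sudakov, Graph products, Fourier analysis and spectral techniques, Geom. Funct. Anal. 14 (2004) 913--940.
\item Y.-H. Bao, Y.-Z. Fan, Y. Wang, M. Zhu, A combinatorial method for computing characteristic polynomials of starlike hypergraphs, arXiv:1806.06199.
\item C. Bu, J. Zhou, Y. Wei, E-cospectral hypergraphs and some hypergraphs determined by their spectra, arXiv:1406.1085.
\item L. Chen, C. Bu, A reduction formula for the characteristic polynomial of hypergraph with pendant edges, Linear Algebra Appl. 611 (2021) 171--186.
\item L. Chen, E. R. van Dam, C. Bu, Spectra of power hypergraphs and signed graphs via parity-closed walks, arXiv:2302.10496.
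\item L. Chen, L. Sun, C. Bu, High-ordered spectral characterizations of graphs, arXiv:2111.03877.
\item J. Cooper, A. Dutle, Spectra of uniform hypergraphs, Linear Algebra Appl. 436 (2012) 3268--3292.
\item D. Cox, J. Little, D. O'Shea, Using Algebraic Geometry, 2nd ed., Springer, 2005.
\item Y.-Z. Fan, M. Khan, Y.-Y. Tan, The largest H-eigenvalue and spectral radius of Laplacian tensor of non-odd-bipartite generalized power hypergraphs, Linear Algebra Appl. 504 (2016) 487--502.
\item Y.-Z. Fan, H.-X. Yang, J. Zheng, High-ordered spectral characterization of unicyclic graphs, arXiv:2208.13204.
\item D. Greenwell, L. Lov\'asz, Applications of product colouring, Acta Math. Acad. Sci. Hungar. 25 (1974) 335--340.
\item J.-P. Jouanolou, Le formalisme du r\'esultant, Adv. Math. 90 (1991) 117--263.
\item L.-H. Lim, Singular values and eigenvalues of tensors: a variational approach, in: Proc. IEEE CAMSAP, 2005, 129--132.
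\item J. Liu, L. Chen, C. Bu, The Laplacian spectral moments of power hypergraphs, arXiv:2310.01811.
\item V. Nikiforov, Hypergraphs and hypermatrices with symmetric spectrum, Linear Algebra Appl. 519 (2017) 1--18.
\item L. Qi, Eigenvalues of a real supersymmetric tensor, J. Symbolic Comput. 40 (2005) 1302--1324.
\item A. J. Schwenk, Almost all trees are cospectral, in: New Directions in the Theory of Graphs, Academic Press, 1973, 275--307.
\item J.-Y. Shao, H.-Y. Shan, B.-F. Wu, Some spectral properties and characterizations of connected odd-bipartite uniform hypergraphs, arXiv:1403.4845.
\item W. T. Tutte, Codichromatic graphs, J. Combin. Theory Ser. B 16 (1974) 168--174.
\item W. H. Wang, J. X. Zhou, Constructing the $r$-uniform supertrees with the same spectral radius and matching energy, arXiv:2202.13176.
\end{enumerate}
}

\end{document}
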